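\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{An elementary proof of the gonality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives an elementary proof of the theorem of Ein and Lazarsfeld \cite{EL} that the syzygies of a curve, in any embedding of large degree, determine its gonality. The argument takes place on the curve itself. The vanishing statement at its center is obtained from linear algebra in the Koszul complex, Riemann--Roch, and the fact that a binary form of positive degree has a zero.

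Throughout, $C$ is a smooth connected projective curve of genus $g\ge 2$ over an algebraically closed field $\kk$ of any characteristic. For a very ample line bundle $L$ on $C$, put $r=h^0(L)-1$ and $S=\Sym H^0(L)$. The terms of the minimal free resolution of the graded $S$-module $\bigoplus_m H^0(mL)$ are written
\[
E_p\ =\ \bigoplus_q K_{p,q}(C;L)\otimes_{\kk} S(-p-q).
\]
The theorem relates the length of the strand $q=1$ to $\gon(C)$, the smallest degree of a non-constant map $C\to\PP^1$.

\begin{theoremalpha}[Ein--Lazarsfeld]\label{A}
For every $L$ of sufficiently large degree,
\[
K_{p,1}(C;L)\ne 0\quad\Longleftrightarrow\quad 1\le p\le r-\gon(C).
\]
\end{theoremalpha}

This was conjectured by Green and Lazarsfeld \cite{GL}, who also supplied the non-vanishing. Before \cite{EL} it was known for several classes of curves, notably the general curve of each gonality \cite{Ap1}, \cite{AV}, \cite{Ap2}. Rathmann \cite{Ra} later showed that $\deg L\ge 4g-3$ suffices, and Niu and Park \cite{NP} obtained the sharp bound $\deg L\ge 2g+\gon(C)$.

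As in \cite{EL}, we derive Theorem \ref{A} from a statement involving a second line bundle $B$. Resolving the module $\bigoplus_m H^0(B+mL)$ in the same way defines groups $K_{p,q}(C,B;L)$. One calls $B$ \emph{$p$-very ample} if $H^0(B)\to H^0(B|_\xi)$ is onto for all effective divisors $\xi$ of degree $p+1$.

\begin{theoremalpha}[Ein--Lazarsfeld]\label{B}
Let $p\ge0$, and let $B$ be a line bundle on $C$. There is an integer $d_0$, depending only on $g$, $p$ and $\deg B$, such that the following hold whenever $\deg L\ge d_0$.
\begin{enumerate}
\item[(i)] If $B$ is $p$-very ample, then $K_{p,1}(C,B;L)=0$.
\item[(ii)] If $B$ is not $p$-very ample, then $K_{p,1}(C,B;L)\neq0$.
\end{enumerate}
\end{theoremalpha}

The difficulty lies in (i), and all the earlier proofs known to us transfer it to a symmetric or Cartesian power of $C$. Ein and Lazarsfeld use Voisin's description \cite{Vo} of Koszul cycles as sections of a tautological bundle on $\Sym^{p+1}C$. They then establish the positivity of a determinant bundle there and apply Fujita's vanishing theorem. A variant valid in all dimensions appears in \cite{ELY}. The effective proofs in \cite{Ra} and \cite{NP}, and the recent short one of Lee, Li and Park \cite[\S3]{LLP}, keep Voisin's description and replace Fujita's theorem by computations with tautological bundles and Leray spectral sequences. None of these tools is used here.

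Our plan is to watch how $K_{p,1}(C,B;L)$ changes when points are added to $L$. If $B$ is $p$-very ample, then $B-x$ is $(p-1)$-very ample for every $x\in C$. By induction on $p$ and a few lines of computation, it follows that for $\deg L\gg0$ the natural map
\[
K_{p,1}(C,B;L)\lra K_{p,1}(C,B;L+x)
\]
is surjective for \emph{every} $x$. Now fix a line bundle $A$ with $h^0(A)\ge2$. Each non-zero section $s$ of $A$ then induces a surjection
\[
\mu_s: K_{p,1}(C,B;L)\lra K_{p,1}(C,B;L+A),
\]
whose matrix is homogeneous of degree $p+1$ in $s$. If the two spaces had the same positive dimension, then $\det\mu_s$ would be a form of positive degree on $H^0(A)$ with no non-trivial zero. So the dimension drops each time $A$ is added, until it reaches zero.

The closest precedent is the work of Aprodu \cite{Ap1}. Using projection of syzygies, a technique going back to Green \cite[\S1.b]{Gr2} and Ehbauer \cite{Eh}, he showed that the vanishing in Theorem \ref{A} persists when points are added to a non-special globally generated $L$. This reduced the conjecture to finding one good $L$ on each curve. Our Lemma \ref{point} is a computation of the same kind. What we add is that it yields surjections before the groups are known to vanish, and that the determinant along a pencil then forces the vanishing. Arguments with a decreasing sequence of dimensions are classical, as in Mumford's bound for regularity \cite[Lecture 14]{Mu}. For (ii) we use cycles of the type constructed by Green and Lazarsfeld \cite[Appendix]{Gr1}, and detect them on a finite subscheme in the spirit of \cite{ELY} and \cite{Ag}.

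The proofs occupy \S1. The only result on syzygies quoted there, beyond their computation by the Koszul complex, is Green's duality theorem. It serves to pass from Theorem \ref{B} to Theorem \ref{A}, and its short proof is recalled in \S2. We do not recover the effective bounds cited above, nor the supplementary results of \cite{EL} on the growth of the non-zero groups.

\section{Proofs}

We use additive notation for line bundles and omit $C$ from the notation for cohomology. Recall from \cite{Gr1} that $K_{p,q}(B;L)$ is the homology of the Koszul complex at the term $\Lambda^pH^0(L)\otimes H^0(B+qL)$. For $q=1$ the relevant part of this complex is
\begin{multline}\label{Koszul}
\Lambda^{p+1}H^0(L)\otimes H^0(B)\overset{\delta}{\lra}\Lambda^{p}H^0(L)\otimes H^0(B+L)\\
\overset{\delta}{\lra}\Lambda^{p-1}H^0(L)\otimes H^0(B+2L),
\end{multline}
where
\[
\delta(s_0\wedge\dots\wedge s_j\otimes u)\ =\ \sum_{i=0}^j(-1)^i\,s_0\wedge\dots\wedge\widehat{s_i}\wedge\dots\wedge s_j\otimes s_iu .
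\]
We take this as the definition of $K_{p,1}(B;L)$ for arbitrary $L$. Negative exterior powers are zero, so $K_{p,1}=0$ for $p<0$. The sections in the right-hand factor of a tensor will be called its \emph{coefficients}. For $t\in H^0(L)$ one has
\begin{equation}\label{Leibniz}
\delta(t\wedge\gamma)\ =\ t\gamma-t\wedge\delta\gamma,
\end{equation}
where $t\gamma$ is obtained by multiplying the coefficients of $\gamma$ by $t$.

A section $s$ of a line bundle $A$ maps the complex \eqref{Koszul} for $L$ to the one for $L+A$: multiply each exterior factor by $s$, and coefficients in $H^0(B+qL)$ by $s^q$. On the middle term this reads
\begin{equation}\label{mu}
s_1\wedge\dots\wedge s_p\otimes u\ \longmapsto\ ss_1\wedge\dots\wedge ss_p\otimes su .
\end{equation}
We denote the induced linear map by
\[
\mu_s:K_{p,1}(B;L)\lra K_{p,1}(B;L+A).
\]
Products of sections induce compositions of these maps. When $s$ is the canonical section of $\OO_C(x)$, the map of complexes is just the inclusion, and we call $\mu_s$ the natural map.

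The vanishing rests on two lemmas, valid for all $p\ge0$. The first concerns a single point and the second a pencil.

\begin{lemma}\label{point}
Let $x\in C$ be a base point of neither $B$ nor $L$, and suppose that $K_{p-1,1}(B-x;L-x)=0$. Then the natural map
\[
K_{p,1}(B;L-x)\lra K_{p,1}(B;L)
\]
is surjective.
\end{lemma}

\begin{lemma}\label{pencil}
Suppose that $h^0(A)\ge2$, and that $\mu_s:K_{p,1}(B;L)\to K_{p,1}(B;L+A)$ is surjective for every non-zero $s\in H^0(A)$. Then either $K_{p,1}(B;L+A)=0$, or
\[
\dim K_{p,1}(B;L+A)\ <\ \dim K_{p,1}(B;L).
\]
\end{lemma}

We first deduce the theorems, and return to the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{B}\,\textup{(i)}]
We construct, by induction on $p$, integers $d(p,b)\ge 2g$ such that $K_{p,1}(B;L)=0$ for all $p$-very ample $B$ of degree $b$ and all $L$ of degree at least $d(p,b)$. To start, regard every line bundle as $(-1)$-very ample and put $d(-1,b)=2g$.

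Let $p\ge0$, let $B$ be $p$-very ample of degree $b$, and set $e=d(p-1,b-1)$. Then $B$ is base point free, and in particular $b\ge0$. Moreover $B-x$ is $(p-1)$-very ample for every $x\in C$, as one sees by applying the definition to the divisors $\xi$ containing $x$. Thus if $\deg L\ge e$, then $K_{p-1,1}(B-x;L)=0$ and $L+x$ is base point free. Lemma \ref{point}, applied to $L+x$, shows that
\begin{equation}\label{onto}
K_{p,1}(B;L)\lra K_{p,1}(B;L+x)\quad\text{is onto for all $x\in C$, if $\deg L\ge e$.}
\end{equation}

Fix a line bundle $A$ of degree $g+1$, so that $h^0(A)\ge2$. A non-zero section $s$ of $A$, with divisor $x_0+\dots+x_g$, identifies $A$ with $\OO_C(x_0+\dots+x_g)$ and $\mu_s$ with a composition of $g+1$ maps of the form \eqref{onto}. Hence Lemma \ref{pencil} applies to every $L$ of degree at least $e$.

Any such $L$ can be written as $L_0+mA$ with $m\ge0$ and $e\le\deg L_0\le e+g$. Riemann--Roch bounds the middle term of \eqref{Koszul} for $L_0$, and gives
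\[
\dim K_{p,1}(B;L_0)\ \le\ N:=\binom{e+1}{p}(b+e+1).
\]
By Lemma \ref{pencil} we get $K_{p,1}(B;L_0+mA)=0$ for all $m\ge N$. So we may take $d(p,b)=e+(g+1)N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\,\textup{(ii)}]
Let $\xi$ be an effective divisor of degree $p+1$ for which $H^0(B)\to H^0(B|_\xi)$ is not onto, and denote restriction to $\xi$ by a bar. Choose an effective divisor $D$ disjoint from $\xi$, of degree $\max\{0,\,2g+p-\deg B\}$, and suppose that $\deg L\ge 2g+p+\deg D$. Then $B+D-\xi$ and $L-D-\xi$ are non-special. So there exist
\[
u\in H^0(B+D)\qquad\text{and}\qquad s_0,\dots,s_p\in H^0(L-D)\subseteq H^0(L)
\]
such that $\bar u\in H^0(B|_\xi)$ does not lift to $H^0(B)$, and $\bar s_0,\dots,\bar s_p$ is a basis of $H^0(L|_\xi)$. The products $s_iu$ lie in $H^0(B+L)$ and $\delta^2=0$, so
\[
z\ =\ \delta(s_0\wedge\dots\wedge s_p\otimes u)
\]
is a cycle of \eqref{Koszul}.

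Suppose that $z=\delta w$ with $w\in\Lambda^{p+1}H^0(L)\otimes H^0(B)$. Restrict both the exterior factors and the coefficients to $\xi$, an operation which commutes with $\delta$. Since $\Lambda^{p+1}H^0(L|_\xi)$ is one-dimensional, $\bar w=\bar s_0\wedge\dots\wedge\bar s_p\otimes\bar v$ for some $v\in H^0(B)$. Comparing coefficients in $\bar z=\delta\bar w$ gives $\bar s_i\bar u=\bar s_i\bar v$ for all $i$. The $\bar s_i$ generate $L|_\xi$, so $\bar u=\bar v$, contrary to the choice of $u$. Hence $z$ is not a boundary.
\end{proof}

The passage to Theorem \ref{A} is the usual one. It uses Green's duality theorem \cite[Theorem 2.c.6]{Gr1}, reproved in Proposition \ref{duality} below: for $L$ very ample and $p\ge0$,
\begin{equation}\label{dual}
K_{p,1}(C;L)^*\ \cong\ K_{r-1-p,1}(C,K_C;L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Put $c=\gon(C)$. By Riemann--Roch, $H^0(K_C)\to H^0(K_C|_\xi)$ is onto exactly when $h^0(\xi)=1$. Thus $K_C$ is $j$-very ample for $j\le c-2$ but not for $j=c-1$. Take $\deg L$ so large that $L$ is very ample, $r>c$, and Theorem \ref{B} applies to $K_C$ for each of $j=0,\dots,c-1$. Then \eqref{dual} gives
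\[
K_{p,1}(C;L)=0\ \text{ for }p>r-c,\qquad K_{r-c,1}(C;L)\ne0 .
\]
Also $K_{0,1}(C;L)=0$, directly from \eqref{Koszul}.

It remains to see that the strand has no gaps. Let $p\ge1$. The map $\delta:\Lambda^pH^0(L)\to\Lambda^{p-1}H^0(L)\otimes H^0(L)$ is injective, so $K_{p,q}(C;L)=0$ for $q\le0$. If $K_{p,1}(C;L)=0$ as well, then $E_p$ is generated in degrees $\ge p+2$. By minimality $E_{p+1}$ is generated in degrees $\ge p+3$, so $K_{p+1,1}(C;L)=0$. Since $K_{r-c,1}(C;L)\ne0$, it follows that $K_{p,1}(C;L)\ne0$ for $1\le p\le r-c$.
\end{proof}

Here finally are the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{point}]
Put $W=H^0(L-x)$ and choose $t\in H^0(L)$ with $t(x)\ne0$, so that $H^0(L)=W\oplus\kk t$. A cycle $z$ of \eqref{Koszul} has a unique expression
\[
z=\alpha+t\wedge\beta,\qquad \alpha\in\Lambda^pW\otimes H^0(B+L),\quad\beta\in\Lambda^{p-1}W\otimes H^0(B+L).
\]
We must move $z$ into $\Lambda^pW\otimes H^0(B+L-x)$ by adding boundaries.

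As $x$ is not a base point of $B$, we have $H^0(B+L)=t\,H^0(B)+H^0(B+L-x)$. So there is a $\gamma\in\Lambda^pW\otimes H^0(B)$ such that the coefficients of $\alpha-t\gamma$ vanish at $x$. By \eqref{Leibniz},
\[
z-\delta(t\wedge\gamma)\ =\ (\alpha-t\gamma)+t\wedge(\beta+\delta\gamma).
\]
We may therefore assume that the coefficients of $\alpha$ vanish at $x$.

Now $0=\delta z=(\delta\alpha+t\beta)-t\wedge\delta\beta$, and separating the terms with and without the exterior factor $t$ gives
\[
\delta\beta=0,\qquad t\beta=-\delta\alpha .
\]
Both the elements of $W$ and the coefficients of $\alpha$ vanish at $x$, so the coefficients of $\delta\alpha$ vanish there to order at least two. Since $t(x)\ne0$, the same is true of $\beta$. Thus
\[
\beta\ \in\ \Lambda^{p-1}H^0(L-x)\otimes H^0\big((B-x)+(L-x)\big)
\]
is a cycle representing a class in $K_{p-1,1}(B-x;L-x)=0$. Write $\beta=\delta\eta$ with $\eta\in\Lambda^pW\otimes H^0(B-x)$. (If $p=0$, then $\beta=0$ and we take $\eta=0$.) By \eqref{Leibniz} again,
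\[
z+\delta(t\wedge\eta)\ =\ \alpha+t\eta\ \in\ \Lambda^pW\otimes H^0(B+L-x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{pencil}]
If the conclusion fails, then the two spaces have the same dimension $n>0$, and $\mu_s$ is invertible for every $s\ne0$. Take independent sections $s',s''$ of $A$ and put $s=\lambda's'+\lambda''s''$. By \eqref{mu}, the image of a fixed cycle is a homogeneous polynomial of degree $p+1$ in $(\lambda',\lambda'')$, with values in the space of cycles for $L+A$. So in fixed bases $\mu_s$ is an $n\times n$ matrix of binary forms of degree $p+1$. Its determinant is a binary form of degree $n(p+1)>0$. As $\kk$ is algebraically closed, it vanishes at some $(\lambda',\lambda'')\ne(0,0)$, a contradiction.
\end{proof}

\section{Complements}

We recall the standard kernel bundle proof of \eqref{dual}, since \cite{Gr1} works over the complex numbers, and then add two remarks on the argument of \S1.

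\begin{proposition}[Green]\label{duality}
If $L$ is very ample and $p\ge0$, then for every line bundle $B$ the spaces $K_{p,1}(B;L)$ and $K_{r-1-p,1}(K_C-B;L)$ are dual.
\end{proposition}

\begin{proof}
Put $V=H^0(L)$, and let $M$ be the kernel of $V\otimes\OO_C\to L$, a bundle of rank $r$. For each $j\ge0$ the Koszul differential gives an exact sequence
\[
0\lra\Lambda^{j+1}M\overset{\iota_j}{\lra}\Lambda^{j+1}V\otimes\OO_C\overset{\pi_j}{\lra}\Lambda^jM\otimes L\lra0 .
\]
So for any line bundle $F$ the cycles in $\Lambda^jV\otimes H^0(F+L)$ are the sections of $\Lambda^jM\otimes L\otimes F$, and
\begin{equation}\label{two}
K_{j,1}(F;L)\ =\ \coker H^0(\pi_j\otimes F)\ \cong\ \ker H^1(\iota_j\otimes F).
\end{equation}
If $p\ge r$, then $\Lambda^{p+1}M=0$ and both spaces in the statement vanish. Otherwise put $j=r-1-p$. The wedge product into $\Lambda^{r+1}V\cong\kk$ makes $\Lambda^{p+1}V$ and $\Lambda^{j+1}V$ dual. The subbundles $\Lambda^{p+1}M$ and $\Lambda^{j+1}M$ have complementary ranks, and they annihilate each other because $\Lambda^{r+1}M=0$. Hence $\pi_j$ is the transpose of $\iota_p$. By Serre duality $H^0\big(\pi_j\otimes(K_C-B)\big)$ is the transpose of $H^1(\iota_p\otimes B)$, and \eqref{two} finishes the proof.
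\end{proof}

\begin{remark}
Since $\gon(C)\le g+1$, the proof yields a threshold in Theorem \ref{A} that depends only on $g$, and not on the curve or the characteristic. It can be computed from the recursion for $d(p,b)$. But it is far larger than the cubic bound of \cite{EL} or the linear bounds of \cite{Ra} and \cite{NP}, because we estimate $K_{p,1}$ by the whole middle term of \eqref{Koszul} and then lower its dimension one unit at a time.
\end{remark}

\begin{remark}
It is essential that \eqref{onto} holds at every point of $C$, and not just at a general one. For example, let $p=0$ and suppose that the base divisor of $B$ is a single reduced point $y$. For $\deg L\gg0$, Theorem \ref{B} applied to $B-y$ shows that $K_{0,1}(B;L)$ is the fibre of $B+L$ at $y$. The map $\mu_s$ is then multiplication by $s(y)$. So the dimension stays equal to one, and the determinant in Lemma \ref{pencil} vanishes precisely on the divisors of $|A|$ passing through $y$.
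\end{remark}

\end{document}
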